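# The unnormalized filter is the minimal solution of the Zakai equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a partially observed jump-diffusion in any dimension, with correlated noise, common jumps of arbitrary activity and possibly degenerate diffusion. The coefficients are only measurable and may depend on the past of the observation. Assuming local uniqueness in law for the system, we prove that every nonnegative observation-adapted solution of the Zakai equation dominates the unnormalized filter. It equals the unnormalized filter exactly when its expected mass is at most one. For dominated Markov models, well-posedness of the Zakai equation is equivalent to well-posedness of the system. We also remove the equivalence hypothesis from the uniqueness theorems of Ceci and Colaneri.

## 1. Introduction

### Known results

Ceci and Colaneri [CC14, Theorem 4.7] treat scalar jump-diffusions with common jumps of finite activity. They assume continuous, locally Lipschitz coefficients of linear growth, and a uniform bound on either the jump intensities or the first moments of the jumps. They prove that a solution $\xi$ of the Zakai equation equals the unnormalized filter $\varrho$, *provided the jump compensators computed from $\xi$ and from $\varrho$ are equivalent*. Their pathwise uniqueness theorem for the Kushner–Stratonovich (KS) equation [CC12] has the same proviso.

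The strongest related results I know are the following.

- Kurtz and Ocone [KO], Kurtz [K] and Kurtz and Nappo [KN] deduce uniqueness for the filtered martingale problem from uniqueness for a Markov martingale problem. Their solutions are probability-valued and integrate a global bound for the generator. Unbounded observation functions in white noise are treated in [BKK].
- Crisan and Pardoux [CP] allow correlated and degenerate observation noise, without jumps. Their uniqueness theorem needs bounded coefficients with bounded derivatives in the signal variable up to an order greater than $d/2+2$.
- Xiong, Xu and Yang [XXY] allow linearly growing coefficients that depend on the observation history, with independent Brownian noises. Their uniqueness class has a class-D condition and a polynomial moment condition.
- For Lévy noise, [QD, Q] prove uniqueness under regularity and boundedness assumptions, and [GG] derives the equations under growth conditions.
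- Superposition principles are known for nonlocal Fokker–Planck equations under growth conditions [RXZ], and for stochastic equations with Brownian noise under global integrability or boundedness [LSZ, FM].

### What is new

1. **Minimality and uniqueness (Theorem 1).** Every nonnegative solution, even one of infinite mass, dominates $\varrho$. No continuity, growth, ellipticity, moment, Markov, finite-activity or equivalence condition is imposed beyond local uniqueness in law. To my knowledge this is new even without jumps.
2. **Existence and a converse (Theorems 2 and 3).** No Novikov-type condition is needed. For dominated Markov models, uniqueness in law is also necessary.
3. **The KS equation (Theorem 4).** Pathwise uniqueness holds without the equivalence hypothesis.

Section 7 specializes these results to the models of [CC14], [CP] and [XXY]. As in [CC14], solutions are nonnegative and adapted to the observation. Section 8 shows that neither requirement can be dropped. In particular, we do not recover results such as [LH, Q] on solutions adapted to larger filtrations.

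The proof uses three known ideas: Echeverría's convexity argument [EK, §4.9], Kurtz's encoding of the observed past by countably many auxiliary variables [K], and superposition on a one-point compactification [ACF]. We combine them to construct a weak solution lying *below* a given solution of the Zakai equation. Mass assigned to impossible observations is stored on frozen paths, which removes the equivalence hypothesis.

## 2. Setting and results

### 2.1 The system

Fix $T<\infty$ and write $z=(x,y)\in\mathbb R^d\times\mathbb R^{d'}=\mathbb R^n$. Let $\Omega=\mathbb D([0,T];\mathbb R^{d'})$, with coordinate process $Y$ and raw filtration $(\mathcal Y^0_t)$.

Stopping times take values in $[0,T]\cup\{\infty\}$, and processes are stopped at $T$. A stopping time of a raw canonical filtration is called *strict*. By Galmarino's test, a Borel time $\tau$ is strict exactly when $\tau(\omega)\le t$ and $\omega'=\omega$ on $[0,t]$ imply $\tau(\omega')=\tau(\omega)$.

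The coefficients are a vector $b=(b^X,b^Y)$, a nonnegative definite matrix $a$, and a Lévy measure $K(du,dv)$ on $\mathbb R^n$. They are functions of $(t,\omega,x)$, measurable for the product of the predictable and Borel $\sigma$-fields. As usual in filtering, the block $c=a^{YY}$ does not depend on $x$. With $\kappa(u)=u1_{|u|\le1}$, put

$$
\begin{aligned}
L_tF(z)={}&b\cdot\nabla F+\tfrac12\operatorname{tr}(a\nabla^2F)\\
&+\int\big[F(x+u,y+v)-F(z)-\kappa(u)\cdot\nabla_xF-\kappa(v)\cdot\nabla_yF\big]K(du,dv).
\end{aligned}
$$

Fix a gauge $\psi_t(\omega,x)\in[1,\infty]$, with the same measurability, such that

$$\psi\ge 1+|b|+|a|+\int 1\wedge(|u|^2+|v|^2)\,K(du,dv).$$

We take equality unless stated otherwise.

Fix an initial law. Let $\sigma$ be a strict stopping time on $\mathbb D([0,T];\mathbb R^n)$, whose coordinate process is $Z=(X,Y)$. A *weak solution up to $\sigma$* is a probability with the given initial law under which $\int_0^\sigma\psi_t(Y,X_t)dt<\infty$ a.s. and

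$$F(Z_{t\wedge\sigma})-\int_0^{t\wedge\sigma}L_sF(Z_s)\,ds$$

is a local martingale for every $F\in C_b^2$. The latter says that $Z$ has differential characteristics $(b,a,K)$ up to $\sigma$ [JS, II.2.42].

We fix a weak solution $P$ with $\sigma=\infty$ and write $P_Y$ for the law of $Y$. Our hypothesis is local uniqueness in the sense of [JS, §III.2d]:

> **(U)** Every weak solution up to a strict stopping time $\sigma$ gives the stopped process $Z^\sigma$ the same law as $P$ does.

Fix $\theta\in C_c^\infty(\mathbb R^d)$ with $1_{|x|\le1}\le\theta\le1_{|x|\le2}$. For integers $R\ge1$ set $\theta_R=\theta(\cdot/R)$ and

$$\Psi^R=\psi\,1_{|x|\le R+1}+K(\{|x+u|\le R\})\,1_{|x|>R+1}.$$

If $F\in C_b^2$ vanishes for $|x|>R$, then

$$|LF|\le C\|F\|_{C^2}\Psi^R,\qquad \Psi^R\le L\theta_R+C\psi1_{|x|\le2R}.\tag{1}$$

Both bounds follow from Taylor's formula and the fact that only the jump term of $LF$ survives outside the support of $F$.

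### 2.2 The Zakai equation

A *reference measure* is a probability $Q$ on $\Omega$ with $P_Y\ll Q$ under which $Y$ is a semimartingale with differential characteristics $(\beta,c,\eta)$, for some predictable $\beta,\eta$. We use the following notation:

- $(\mathcal Y_t)$ is the usual $Q$-augmentation of the raw filtration;
- $Y^c$ is the continuous martingale part of $Y$ under $Q$;
- $m$ is the jump measure of $Y$, and $\tilde m=m-\eta_t(dv)dt$.

We always choose raw predictable versions of predictable objects [JS, I.2.17]. When a function of $(x,y)$ is integrated in $x$ at time $t$, we set $y=Y_t$.

The *unnormalized filter* $\varrho$ is the càdlàg optional projection of $(dP_Y/dQ)\,\delta_{X_t}$ onto $(\mathcal Y_t)$ under $Q(dY)P(dX\mid Y)$. Thus

$$\mathbb E^Q[\varrho_\sigma(\Phi)]=\mathbb E^P[\Phi(Y,X_\sigma)]\tag{2}$$

for stopping times $\sigma\le T$ and $\mathcal Y_\sigma\otimes\mathcal B(\mathbb R^d)$-measurable $\Phi\ge0$. The filter is $\pi_t=\varrho_t/\varrho_t(1)$, $P$-a.s.

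Call a process $\xi$ of nonnegative Radon measures on $\mathbb R^d$ *admissible* if it is $(\mathcal Y_t)$-adapted and vaguely càdlàg, $\xi_0=\varrho_0$, and

$$\int_0^T\xi_t(\Psi^R_t)\,dt<\infty\quad Q\text{-a.s. for every }R.\tag{3}$$

If $\psi$ is locally bounded, then by (1) condition (3) only says that the drift integral in (4) below converges absolutely.

For $f\in C_c^\infty(\mathbb R^d)$ and Borel $A\subset\mathbb R^{d'}\setminus\{0\}$ define

$$\Lambda^\xi_t(f,A)=\int\xi_{t-}(dx)\int f(x+u)1_A(v)\,K(du,dv),$$

$$\mathcal Mf=fb^Y+a^{YX}\nabla f+\int\big(f(x+u)-f(x)\big)\kappa(v)\,K(du,dv).$$

By (3), $\Lambda_t^\xi(f,\cdot)$ integrates $1\wedge|v|^2$ for a.e. $t$.

**Definition.** An admissible $\xi$ *solves the Zakai equation* if, for each $f\in C_c^\infty(\mathbb R^d)$,

$$d\xi_t(f)=\xi_t(L_tf)\,dt+H_t\cdot dY^c_t+\int\big(J_t(v)-\xi_{t-}(f)\big)\tilde m(dt,dv).\tag{4}$$

Here $H,J$ are predictable, the stochastic integrals exist as local martingales, and, $dt\,dQ$-a.e.,

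$$
\begin{aligned}
J_t(v)\eta_t(dv)&=\Lambda_t^\xi(f,dv),\\
c_tH_t&=\xi_t(\mathcal Mf)-\beta_t\xi_t(f)-\int\kappa(v)\big(J_t(v)-\xi_t(f)\big)\eta_t(dv).
\end{aligned}\tag{5}
$$

Relations (5) determine both stochastic integrals, linearly in $\xi$. In the notation of [CC14] they read

$$J=\frac{d\,\xi_{t-}(\lambda\phi f+\overline Lf)}{d\eta_t},\qquad \sigma_1H=\frac{\xi(b_1f)}{\sigma_1}+\rho\,\xi(\sigma_0f'),$$

so (4) is their equation.

### 2.3 Main theorems

**Theorem 1 (minimality and uniqueness).** *Assume (U), and let $Q$ be any reference measure. Every solution $\xi$ of the Zakai equation satisfies*

$$\xi_t\ge\varrho_t\quad\text{for all }t\le T,\quad Q\text{-a.s.}$$

*Moreover, $\xi=\varrho$ if and only if $\mathbb E^Q\xi_t(1)\le1$ for all $t$. This holds in each of the following cases:*

*(a) $\xi(1)$ is a local martingale, as happens when (4) also holds for $f=1$;*

*(b) $\int_0^T\xi_t(\sup_R|L_t\theta_R|)\,dt<\infty$ a.s.*

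We say that $Q$ has the *representation property* if every local martingale is its initial value plus integrals against $Y^c$ and $\tilde m$.

**Theorem 2 (existence).** *Suppose $Q$ has the representation property and $\int_0^T\varrho_t(\psi_t1_{|x|\le R})dt<\infty$ a.s. for all $R$. Then $\varrho$ solves the Zakai equation. Hypothesis (U) is not needed.*

Coefficients are *Markov* if they are Borel functions of $(t,x,Y_{t-})$. Markov coefficients are *locally bounded* if $\psi$ is bounded on compact sets, and *well posed* if exactly one weak solution starts from each $(s,z)$. Consider the following domination condition.

> **(D)** The coefficients are Markov and locally bounded. There are locally bounded, well-posed Markov coefficients $(\beta,c,\eta)(t,y)$ and Borel functions $h(t,z)$ and $\lambda(t,z,v)\ge0$ such that $h\cdot ch+\int(\sqrt\lambda-1)^2d\eta$ is locally bounded and
> $$K(\mathbb R^d\times dv)=\lambda\,\eta(dv)\ \text{ on }\{v\ne0\},\qquad b^Y=\beta+ch+\int\kappa\,(\lambda-1)\,d\eta .$$

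Here $c$ may be singular, $\eta$ may be infinite, and $\lambda$ may vanish.

**Theorem 3 (characterization).** *Assume (D). The law $Q$ with coefficients $(\beta,c,\eta)$, started from the law of $Y_0$, is a reference measure for every weak solution, and Theorem 2 applies. If a weak solution exists from every starting point, the following are equivalent.*

1. *The system is well posed.*
2. *For every starting point $(s,x,y)$, the Zakai equation started from $\delta_x$ has exactly one solution with $\mathbb E^Q\xi_t(1)\le1$ for all $t$.*

Theorem 4, on the KS equation, is stated in Section 6.

We use three standard facts about locally bounded Markov coefficients; see [SV, Ch. 6], [EK, §§4.4–4.5] and [JS, III.2.40, III.4.29].

- **(M1)** If the coefficients are well posed, the solutions depend measurably on the starting point. A process that solves the problem up to a stopping time, and is then continued by these solutions, has the law of the unique solution with its initial law. In particular, (U) holds.
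- **(M2)** Uniqueness of one-dimensional marginals from every starting point implies uniqueness in law.
- **(M3)** A unique solution has the representation property. If its starting point is deterministic, its augmented initial $\sigma$-field is trivial.

## 3. A dominated superposition lemma

Let $E=\mathbb R^n\times[-2T,2T]^{\mathbb N}$, with points $(z,w)$ and one-point compactification $\hat E=E\cup\{\partial\}$. Functions on $E$ are extended by $0$ at $\partial$. Let $\mathcal D$ consist of the functions $G(z,w_1,\dots,w_k)$ with $k\ge0$ and $G\in C_c^\infty(\mathbb R^{n+k})$.

Let $\mathcal A$ map $\mathcal D$ linearly into the Borel functions on $[0,T]\times E$. Assume that

$$\mathcal A(\varphi\circ\mathbf G)\ge\nabla\varphi(\mathbf G)\cdot\mathcal A\mathbf G\tag{6}$$

for all $\mathbf G\in\mathcal D^N$ and all smooth convex $\varphi$ with $\varphi(0)=0$. Every Lévy-type operator has this property: the difference of the two sides is a nonnegative diffusion term plus an integral of convexity remainders.

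**Lemma 5.** *Let $(\mu_t)$ be a Borel family of nonnegative Radon measures on $E$, with $\mu_0$ a probability. Suppose that for all $G\in\mathcal D$ and $t\le T$,*

$$\int_0^T\mu_s(|\mathcal A_sG|)ds<\infty,\qquad \mu_t(G)=\mu_0(G)+\int_0^t\mu_s(\mathcal A_sG)ds.\tag{7}$$

*Let $\mathcal D_0\subset\mathcal D$ be countable. Then there is a càdlàg $\hat E$-valued process $V$ such that:*

- *$V_0$ has law $\mu_0$;*
- *the law of $V_t$, restricted to $E$, is at most $\mu_t$;*
- *$G(V_t)-\int_0^t\mathcal A_sG(V_s)ds$ is a martingale for every $G\in\mathcal D_0$.*

*Proof.* Put $\mu_t=\mu_T$ and $\mathcal A_t=0$ for $t>T$. By (7), $\sup_t\mu_t(U)<\infty$ for compact $U$. Enlarge $\mathcal D_0=\{G_1,G_2,\dots\}$ so that it is closed under products and separates the points of $\hat E$.

**Step 1: reduction to finite mass.** Fix $N$, and put $\varepsilon=1/N$ and $\mathbf G=(G_1,\dots,G_N)$. Choose a compact $U$ containing the support of $\mathbf G$ such that

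$$\mu_0(U^c)+\int_0^T\mu_t(1_{U^c}|\mathcal A_t\mathbf G|)dt\le\varepsilon.\tag{8}$$

With $M=1+\sup_t\mu_t(U)$, define $\nu_t=\mu_t|_U+(M-\mu_t(U))\delta_\partial$. For $G$ supported in $U$, let $\mathcal A'G=\mathcal AG$ on $U$ and

$$\mathcal A_t'G(\partial)=\mu_t(1_{U^c}\mathcal A_tG)/\nu_t(\{\partial\}).$$

Then (7) holds for $(\nu,\mathcal A')$ and these $G$. For our $\mathbf G$, inequality (6) also holds for $\mathcal A'$ and a.e. $t$, because $\mathbf G=0$ off $U$.

**Step 2: a Markov chain.** Let $\Gamma_k$ be a sum of $k$ independent exponential variables of mean $\varepsilon$, and put

$$q_k(dt,de)=\mathbb P(\Gamma_k\in dt)\,\nu_t(de).$$

If $u$ is absolutely continuous with $u'\in L^1$, integration by parts gives $\mathbb E[u(\Gamma_k)-\varepsilon u'(\Gamma_k)]=\mathbb Eu(\Gamma_{k-1})$. For smooth convex Lipschitz $\varphi$ with $\varphi(0)=0$, convexity and (6) therefore give

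$$q_k\big(\varphi(\mathbf G-\varepsilon\mathcal A'\mathbf G)\big)\ge q_k\big(\varphi\circ\mathbf G-\varepsilon\mathcal A'(\varphi\circ\mathbf G)\big)=q_{k-1}(\varphi\circ\mathbf G).$$

All $q_k$ have mass $M$. By mollification, the image of $q_{k-1}$ under $\mathbf G$ is thus below the image of $q_k$ under $\mathbf G-\varepsilon\mathcal A'\mathbf G$ in the convex order. Strassen's theorem [S] gives a martingale coupling of these images. By disintegration, there is a Markov kernel carrying $q_{k-1}$ to $q_k$ under which the conditional mean of $\mathbf G-\varepsilon\mathcal A'\mathbf G$ is the previous value of $\mathbf G$, $q_{k-1}$-a.e.

Run a chain $(\zeta_k,e_k)$ with these kernels from the probability

$$\delta_0\otimes\big(\mu_0|_U+\mu_0(U^c)\delta_\partial\big)\le q_0.$$

Its law at step $k$ is at most $q_k$. Stop it at its first visit to $\partial$. Since $\varepsilon\sum_{k\ge1}\mathbb P(\Gamma_k\in dt)=dt$, every Borel $g\ge0$ on $[0,\infty)\times E$ satisfies

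$$\mathbb E\,\varepsilon\sum_{k\ge1}g(\zeta_k,e_k)\le\int_0^\infty\mu_t(g_t)\,dt.\tag{9}$$

Furthermore,

$$\mathbf G(e_k)-\varepsilon\sum_{j=1}^k\mathcal A\mathbf G(\zeta_j,e_j)\tag{10}$$

differs from a martingale only by the term $\varepsilon\mathcal A'\mathbf G$ at the first visit to $\partial$. By domination by the $q_k$ and (8), this term has $L^1$ norm at most $\varepsilon$.

**Step 3: tightness.** Put $V^N_t=e_{\lfloor Nt\rfloor}$. Fix $G\in\mathcal D_0$ and let $g=|\mathcal A(G^2)|+2\|G\|_\infty|\mathcal AG|$. Let $\sigma\le\sigma'\le\sigma+\delta$ be bounded stopping times. For large $N$, apply (10) to $G$ and $G^2$, and then use (9). For every $l>0$ this gives

$$\mathbb E\big(G(V^N_{\sigma'})-G(V^N_\sigma)\big)^2\le(\delta+\varepsilon)l+\int\mu_t(g1_{g>l})dt+C_G\varepsilon.$$

Let $N\to\infty$, then $\delta\to0$, then $l\to\infty$. The compact space $\hat E$ is metrized by $\sum_i2^{-i}(1\wedge|G_i(e)-G_i(e')|)$, so Aldous's criterion gives tightness in $\mathbb D([0,\infty);\hat E)$. Let $V$ be a limit point. By (8), $V_0$ has law $\mu_0$.

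**Step 4: the limit.** For $0\le G\in\mathcal D$,

$$\mathbb EG(V_t^N)\le\mathbb E\mu_{\Gamma_{\lfloor Nt\rfloor}}(G)\longrightarrow\mu_t(G).$$

This proves the marginal bound at times that are not fixed discontinuities of $V$. Right-continuity extends it to all times.

Fix $G\in\mathcal D_0$, and choose $g\in C_c([0,\infty)\times E)$ within $\delta$ of $\mathcal AG$ in $L^1(\mu_t\,dt)$. Replacing $\mathcal AG$ by $g$ changes the sum in (10) by at most $\delta$ in $L^1$, by (9). It changes $\int\mathcal A_sG(V_s)ds$ by at most $\delta$ in $L^1$, by the marginal bound.

If $\varpi$ is a bounded modulus of continuity of $g$ in time, domination by $q_k$ gives

$$\mathbb E|g(\zeta_k,e_k)-g(k\varepsilon,e_k)|\le C_g\,\mathbb E\varpi(|\Gamma_k-k\varepsilon|).$$

This tends to zero uniformly for bounded $k\varepsilon$, since $\operatorname{Var}\Gamma_k=k\varepsilon^2$. Hence the sum may be replaced by $\int_0^tg(s,V_s^N)ds$, which is a continuous functional of the path. Test the increments of (10) against bounded continuous functions of the past, at continuity times of $V$. Letting $N\to\infty$ and then $\delta\to0$ gives the martingale property, which extends to all times by right-continuity. ∎

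## 4. Proof of Theorem 1

### 4.1 A product formula

Write $\mathcal T_vg(y)=g(y+v)-g(y)-\kappa(v)\cdot\nabla g(y)$. We say that a process has *drift* $\alpha$ if subtracting $\int\alpha\,dt$ leaves a local martingale.

**Lemma 6.** *Let $\xi$ be admissible and $f\in C_c^\infty$. Suppose (4) holds with an additional term $-\alpha_t\,dt$, for some $H,J$ that need not satisfy (5). Let $\Delta^1_t(dv)$ and $\Delta^2_t$ be the left sides minus the right sides in (5). Then, for $g\in C_b^2(\mathbb R^{d'})$, the process $\xi_t(f)g(Y_t)$ has drift*

$$\xi_t\big(L_t(f\otimes g)\big)-\alpha_tg(Y_t)+\int\mathcal T_vg(Y_t)\,\Delta^1_t(dv)+\Delta_t^2\cdot\nabla g(Y_t).$$

*Proof.* Put $U=J-\xi_-(f)$. Existence of the jump integral means that $\iint(U^2\wedge|U|)\,d\eta\,dt<\infty$ a.s. [JS, II.1.33]. Hence $\iint(1\wedge|v|)|U|\,d\eta\,dt<\infty$, and all the integrals below converge.

The process $g(Y)$ has drift $\beta\cdot\nabla g+\frac12\operatorname{tr}(c\nabla^2g)+\int\mathcal T_vg\,d\eta$. The bracket $[\xi(f),g(Y)]$ has drift $cH\cdot\nabla g+\int U(\mathcal T_vg+\kappa\cdot\nabla g)\,d\eta$. So the product has drift

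$$
g\,(\xi(Lf)-\alpha)+\tfrac12\xi(f)\operatorname{tr}(c\nabla^2g)+\int\mathcal T_vg\,J\,d\eta+\Big(\beta\xi(f)+cH+\int\kappa U\,d\eta\Big)\cdot\nabla g.
$$

Expanding $L(f\otimes g)$ gives

$$\xi(L(f\otimes g))=g\,\xi(Lf)+\tfrac12\xi(f)\operatorname{tr}(c\nabla^2g)+\int\mathcal T_vg\,\Lambda^\xi(f,dv)+\xi(\mathcal Mf)\cdot\nabla g.$$

Subtract the two expressions. ∎

### 4.2 A weak solution below $\xi$

The next result does not use (U). It allows mass to be lost through a set $S$ of jump sizes that are impossible under $Q$. Theorem 1 needs only $S=\emptyset$; the general case is used for Theorem 4. Let

$$\sigma_R=\inf\{t:\sup\nolimits_{s\le t}|Z_s|\ge R\},$$

which is a strict stopping time.

**Proposition 7.** *Let $\xi$ be admissible and jump only when $Y$ jumps. Let $S_t(\omega)\subset\mathbb R^{d'}\setminus\{0\}$ be a predictable set such that, a.s.,*

$$\int_0^T\eta_t(S_t)dt=0,\qquad\int_0^T\Lambda_t^\xi(1,S_t)dt<\infty.$$

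*Suppose that for all $f\in C_c^\infty$ and $g\in C_b^2$ the process $\xi_t(f)g(Y_t)$ has drift*

$$\xi_t\big(L_t(f\otimes g)\big)-\int_{S_t}g(Y_t+v)\,\Lambda_t^\xi(f,dv).\tag{11}$$

*Then for every $\delta>0$ there is a strict stopping time $\tau$ on $\Omega$, with $Q(\tau\le T)<\delta$, such that for each $R$:*

*(i) $\mathbb E^Q\sup_{t\le\tau}\xi_t(\theta_R)<\infty$;*

*(ii) there is a weak solution $P^R$ up to $\tau\wedge\sigma_R$ satisfying*

$$\mathbb E^{P^R}[\Phi(Y,X_t);\,t<\tau\wedge\sigma_R]\le\mathbb E^Q[\xi_t(\Phi);\,t<\tau]\tag{12}$$

*for all $t\le T$ and all $\mathcal Y_t^0\otimes\mathcal B(\mathbb R^d)$-measurable $\Phi\ge0$.*

*Proof.* **Step 1: localization.** By (11), $\xi(\theta_R)$ is a local martingale plus a continuous process. Therefore

$$A^R_t=\sup\nolimits_{s\le t}\xi_s(\theta_R)-\xi_0(\theta_R)$$

is locally integrable. It jumps only when $Y$ does, and $Y$ is quasi-left-continuous, so its compensator $\tilde A^R$ is continuous. Put

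$$C^R_t=\tilde A^R_t+\int_0^t\big[\xi_s(\Psi_s^R)+\Lambda^\xi_s(1,S_s)\big]ds.$$

Choose $\varepsilon_R>0$ with $Q(\varepsilon_RC_T^R>2^{-R})\le2^{-R}$. By Borel–Cantelli, $C=\sum_R\varepsilon_RC^R$ is finite and continuous. Choose $N>0$ with $Q(C_T\ge N)<\delta$. The time at which $C$ reaches $N$ is positive and predictable, so it is a.s. equal to a strict stopping time $\tau^0$ [JS, I.2.17].

Let $\tau_S(\omega)$ be the smallest $t$ with $\Delta\omega_t\in S_t(\omega)$ if a smallest one exists, and $\infty$ otherwise. This time is strict by Galmarino's test. It is infinite $Q$-a.s., because $\eta$ does not charge $S$. Set $\tau=\tau^0\wedge\tau_S$. Since $C_\tau\le N$, for every $R$ we have

$$\mathbb E^Q\Big[\sup_{t\le\tau}\xi_t(\theta_R)+\int_0^\tau\big(\xi_t(\Psi_t^R)+\Lambda_t^\xi(1,S_t)\big)dt\Big]<\infty.\tag{13}$$

**Step 2: encoding the past.** Let $\phi_j(t,y)$ enumerate the functions $1_{t\le q}\arctan y^i$, for $q\in\mathbb Q_+$ and $i\le d'$. Put

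$$W_t^j(\omega)=\int_0^t\phi_j(s,\omega_s)ds.$$

Difference quotients in $q$ recover $\omega_s$ from $W_t(\omega)$ for every $s<t$. So $(t,W_t)$ generates the predictable $\sigma$-field on $(0,T]\times\Omega$, and $(W_t,Y_t)$ generates $\mathcal Y_t^0$.

By the Doob–Dynkin lemma, we may regard $b,a,K,\psi$ and $1_{t\le\tau}$ as Borel functions of $(t,w,x)$, evaluated at $w=W_t(\omega)$. Define on $\mathcal D$

$$\mathcal A_tG=1_{t\le\tau}L_tG+\sum_j\phi_j(t,y)\,\partial_{w_j}G,$$

where $L$ acts in $z$. This operator satisfies (6).

**Step 3: a forward equation.** Define the measure $k_s(dx,dv)$ by $k_s(f\otimes1_A)=\Lambda^\xi_s(f,A\cap S_s)$. Let $Y^{s,v}$ be the path equal to $Y$ before $s$ and to $Y_{s-}+v$ from time $s$ on. Set $\mu_t=\mu_t^1+\mu_t^2$, where

$$\mu^1_t(G)=\mathbb E^Q\int G\big(x,Y_{t\wedge\tau},W_t(Y^\tau)\big)\,\xi_{t\wedge\tau}(dx),$$

$$\mu^2_t(G)=\mathbb E^Q\int_0^{t\wedge\tau}\!\!\int G\big(x,Y_{s-}+v,W_t(Y^{s,v})\big)\,k_s(dx,dv)\,ds.$$

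These measures are Radon by (13), and $\mu_0$ is the law of $(Z_0,0)$ by (2).

By strictness, $\tau(Y^\tau)=\tau(Y)$. Also, a.s., $\tau(Y^{s,v})\le\tau_S(Y^{s,v})=s$ for all $v\in S_s$. Hence $\mu_t^2$ gives no mass to $\{t\le\tau\}$, and

$$\int_0^T\mu_t(1_{t\le\tau}\Psi_t^R)dt=\mathbb E^Q\int_0^\tau\xi_t(\Psi^R_t)dt<\infty.\tag{14}$$

Take $G=f(x)g(y)\chi(w)\in\mathcal D$ and put

$$I_t=\mathbb E^Q\int_0^{t\wedge\tau}\!\!\int G(x,Y_{s-}+v,W_s(Y))\,k_s(dx,dv)\,ds.$$

Stop $\xi(f)g(Y)$ at $\tau$, multiply by the absolutely continuous process $\chi(W_t(Y^\tau))$, and use (11). The resulting local martingale is dominated by an integrable variable, by (1) and (13). Taking expectations,

$$\mu_t^1(G)=\mu_0(G)+\int_0^t\mu_s^1(\mathcal A_sG)ds-I_t.$$

Along $Y^{s,v}$, only $W$ moves after time $s$, and $W_s(Y^{s,v})=W_s(Y)$. The chain rule and Fubini's theorem give

$$\mu_t^2(G)=I_t+\int_0^t\mu_s^2(\mathcal A_sG)ds.$$

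Adding the two identities proves (7) for products. Sums of products approximate any $G\in\mathcal D$ in $C^2$, with supports in a fixed compact set. By (1) and (14), equation (7) holds on $\mathcal D$.

**Step 4: the weak solution.** Apply Lemma 5 with $\mathcal D_0$ dense in every $C_c^\infty(\mathbb R^{n+k})$ for the $C^2$ norm. Write $V=(Z',W')$ and $Z'=(X',Y')$, with $|Z'|=\infty$ at $\partial$. Let $\sigma=\sigma_R(Z')$. The marginal bound and (14) give

$$\mathbb E\int_0^{\sigma}(1_{t\le\tau}\psi)(t,V_t)\,dt<\infty.$$

Every $G\in C_b^2(\mathbb R^{n+k})$ is a limit, locally in $C^2$, of a $C^2$-bounded sequence in $\mathcal D_0$. By dominated convergence,

$$G(V_{t\wedge\sigma})-\int_0^{t\wedge\sigma}\mathcal A_sG(V_s)ds$$

is a martingale for all such $G$, still with $G(\partial)=0$.

Taking $G=1_E$ shows that $V_{T\wedge\sigma}\in E$ a.s. So $V^\sigma$ is càdlàg in $E$. Taking $G=w_j$ and $G=w_j^2$ shows that the martingale $W'^j_{t\wedge\sigma}-\int_0^{t\wedge\sigma}\phi_j(s,Y'_s)ds$ has zero predictable quadratic variation. It starts at zero, so $W'_t=W_t(Y')$ for $t\le\sigma$.

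The coefficients, the gauge and $1_{t\le\tau}$ are therefore evaluated along the actual path of $Y'$. Hence the law $P^R$ of $(Z')^\sigma$ is a weak solution up to $\tau\wedge\sigma_R$.

Finally, $\Phi1_{t<\tau}$ is a Borel function of $(x,Y_t,W_t)$, and its integral against $\mu_t$ is the right side of (12). So (12) follows from the marginal bound. ∎

**Corollary 8.** *Assume (U), and let $\xi$ be as in Proposition 7. Then $\xi\ge\varrho$, with equality if and only if $\mathbb E^Q\xi_t(1)\le1$ for all $t$.*

*Proof.* By (U) we may replace $P^R$ by $P$ in (12). Letting $R\to\infty$, for $0\le f\in C_c$ and $A\in\mathcal Y_t^0$ we get

$$\mathbb E^P[f(X_t);A,\,t<\tau]\le\mathbb E^Q[\xi_t(f);A,\,t<\tau].$$

If $t<T$, apply this at times decreasing to $t$. By (i) and dominated convergence, it extends to $A\in\mathcal Y^0_{t+}$.

By (2), $\varrho_t(f)\le\xi_t(f)$ a.s. on $\{t<\tau\}$. Let $\delta\to0$. A countable family of functions $f$ and right-continuity give $\varrho\le\xi$ at all times, a.s. The last assertion follows because $\mathbb E^Q\varrho_t(1)=1$. ∎

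### 4.3 Conclusion of the proof

A solution of (4) jumps only when $Y$ does. By Lemma 6 it satisfies (11) with $S=\emptyset$. So Corollary 8 applies, and it remains to check the mass condition in cases (a) and (b).

In case (a), $\xi(1)$ is a nonnegative local martingale with $\mathbb E^Q\xi_0(1)=1$, hence a supermartingale.

In case (b), let $\sigma$ be the time at which $\int_0^t\xi_s(\sup_R|L_s\theta_R|)ds$ reaches $N$. The local martingale part of $\xi(\theta_R)$, stopped at $\sigma$, is bounded below by $-N-\xi_0(1)$. Thus

$$\mathbb E^Q\xi_{t\wedge\sigma}(\theta_R)\le1+\mathbb E^Q\int_0^\sigma\xi_s(|L_s\theta_R|)ds.$$

Since $L\theta_R\to0$ pointwise, the last term tends to zero by dominated convergence. Fatou's lemma, first in $R$ and then in $N$, gives $\mathbb E^Q\xi_t(1)\le1$. ∎

## 5. Existence and the converse

### Proof of Theorem 2

Let $\sigma$ be the time at which $\int_0^t\varrho_s(\psi_s1_{|x|\le2R})ds$ reaches $N$. By (2),

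$$\mathbb E^P\int_0^\sigma\psi_s1_{|X_s|\le2R}\,ds\le N.$$

Apply the martingale problem to $\theta_R$, localize, and use (1) and monotone convergence. This gives

$$\mathbb E^Q\int_0^\sigma\varrho_s(\Psi_s^R)ds=\mathbb E^P\int_0^\sigma\Psi^R_s\,ds\le1+CN.$$

So $\varrho$ is admissible.

Let $f\in C_c^\infty$ be supported in $\{|x|\le R\}$, and let $g\in C_b^2$. By the last bound, $f(X_t)g(Y_t)-\int_0^tL_s(f\otimes g)ds$, stopped at $\sigma$, is a $P$-martingale. By (2), the process

$$\varrho_t(f)g(Y_t)-\int_0^t\varrho_s\big(L_s(f\otimes g)\big)ds,\tag{15}$$

stopped at $\sigma$, has the same $Q$-expectation at all stopping times. Letting $N\to\infty$ shows that (15) is a local martingale.

Take $g=1$. The representation property gives (4) for some $H,J$. Comparing (15) with Lemma 6 yields

$$\int\mathcal T_vg(Y_t)\,\Delta_t^1(dv)+\Delta_t^2\cdot\nabla g(Y_t)=0\qquad dt\,dQ\text{-a.e.}$$

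By separability, this holds simultaneously for all $g\in C_c^\infty$. Functions $g$ vanishing near $Y_t$ give $\Delta^1_t=0$, and then $\Delta^2_t=0$. This is (5). ∎

### Proof of Theorem 3

Let $P$ be any weak solution. We first show that $P_Y\ll Q$. Under $P$, in the filtration of $Z$, let $Y^{c,P}$ be the continuous martingale part of $Y$, and put

$$M=-\int h\cdot dY^{c,P}+\iint(\lambda^{-1}-1)1_{\lambda>0}\,(m-\lambda\eta\,dt).$$

The jump integral exists by [JS, II.1.33(d)], because $(\lambda^{-1/2}-1)^2\lambda=(1-\sqrt\lambda)^2$. The stochastic exponential $\mathcal E(M)$ is strictly positive. Choose reducing times $\tau_k$ with $P(\tau_k=\infty)\to1$, and set $P^k=\mathcal E(M)_{\tau_k}\cdot P$, which is equivalent to $P$. By Girsanov's theorem, under $P^k$ and up to $\tau_k$, the process $Y$ has characteristics

$$\Big(\beta-\int_{\lambda=0}\kappa\,d\eta,\ \ c,\ \ 1_{\lambda>0}\,\eta\Big).$$

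Using an independent Poisson measure, construct a marked point process with intensity $1_{\lambda=0}\,\eta(dv)dt$. Its total intensity $\Xi=\int_0^T\eta_t(\lambda=0)dt$ is finite by (D). Let $(\zeta,v)$ be its first atom. Then $Y+v1_{[\zeta,T]}$ has characteristics $(\beta,c,\eta)$ up to $\zeta\wedge\tau_k$. By (M1) it can be continued to a process with law $Q$. Therefore

$$Q(A)\ge\mathbb E^{P^k}\big[e^{-\Xi};\,Y\in A,\ \tau_k=\infty\big],$$

which proves $P_Y\ll Q$.

By (M3), $Q$ has the representation property. The integrability condition of Theorem 2 holds because $\psi$ is locally bounded and the paths of $Y$ and $\varrho(1)$ are bounded. For a starting point $(s,x,y)$, (M3) also gives $\varrho_s=\delta_x$, whichever weak solution is used.

Now 1 implies 2 by (M1) and Theorems 1 and 2. Conversely, assume 2. Any two weak solutions from the same point then have the same $\varrho$. By (2) they have the same one-dimensional marginals, and (M2) gives 1. ∎

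## 6. The Kushner–Stratonovich equation

In this section the observation has finite activity; the signal need not. Let $Q$ be a reference measure equivalent to $P_Y$, with $\int_0^T\eta_t(\mathbb R^{d'})dt<\infty$ a.s. Assume that $\ell=K(\{v\ne0\})$ is finite. Put

$$b^\circ=b^Y-\int\kappa(v)K(du,dv),\qquad\beta^\circ=\beta-\int\kappa\,d\eta.$$

Let $p$ be an adapted, vaguely càdlàg, probability-valued process with $p_0=\pi_0$. Assume that it satisfies (3), that $p_t(b^\circ)-\beta_t^\circ=c_t\gamma_t$ for a predictable $\gamma$, and that

$$\int_0^T\big(p_t(\ell)+\gamma_t\cdot c_t\gamma_t\big)dt<\infty\quad\text{a.s.}$$

We say that $p$ *solves the KS equation* if, for $f\in C_c^\infty$,

$$
\begin{aligned}
dp_t(f)={}&\big[p_t(Lf)-\Lambda_t^p(f,\mathbb R^{d'})+p_t(f)p_t(\ell)\big]dt\\
&+\hat H_t\cdot(dY_t^c-c_t\gamma_t\,dt)+\int\big(\hat J_t(v)-p_{t-}(f)\big)\,m(dt,dv).
\end{aligned}
$$

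Here $\hat H$ is $Y^c$-integrable with

$$c\hat H=p(a^{YX}\nabla f+fb^\circ)-p(f)p(b^\circ),$$

and $\hat J$ is *any* finite predictable version of $d\Lambda^p(f,\cdot)/d\Lambda^p(1,\cdot)$. No relation between $\Lambda^p(1,\cdot)$ and the true compensator is assumed.

**Theorem 4.** *Under (U), every solution of the KS equation is indistinguishable from $\pi$.*

*Proof.* Take a predictable Lebesgue decomposition

$$\Lambda^p_t(1,dv)=r_t(v)\eta_t(dv)+1_{S_t}(v)\Lambda_t^p(1,dv),\qquad\eta_t(S_t)=0.$$

Let $\vartheta_0=\varrho_0(1)$ and

$$d\vartheta_t=\vartheta_{t-}\Big[\gamma_t\cdot dY^c_t+\int(r_t(v)-1)\,\tilde m(dt,dv)-\Lambda_t^p(1,S_t)\,dt\Big].$$

Then $\vartheta$ is a nonnegative local supermartingale, so $\mathbb E^Q\vartheta_t\le1$. The process $\xi=\vartheta p$ is admissible and jumps only when $Y$ does. Also $\int_0^T\Lambda^\xi_t(1,S_t)dt\le\int_0^T\vartheta_tp_t(\ell)dt<\infty$.

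Between jumps, the finite-variation part of $d\vartheta$ is $\vartheta(\eta(\mathbb R^{d'})-p(\ell))dt$. At a jump of size $v$, $\vartheta$ is multiplied by $r(v)$. Put

$$H=\vartheta_-(\hat H+p_-(f)\gamma),\qquad J=\vartheta_-r\hat J.$$

The product rule gives

$$d\xi(f)=\big[\xi(Lf)-\Lambda^\xi(f,\mathbb R^{d'})+\xi(f)\eta(\mathbb R^{d'})\big]dt+H\cdot dY^c+\int(J-\xi_-(f))\,m(dt,dv).$$

We have

$$J\eta=1_{S^c}\Lambda^\xi(f,\cdot),\qquad cH=\xi(a^{YX}\nabla f+fb^\circ)-\beta^\circ\xi(f),$$

$$\xi(\mathcal Mf)=\xi(a^{YX}\nabla f+fb^\circ)+\int\kappa(v)\,\Lambda^\xi(f,dv).$$

After compensating $m$, Lemma 6 therefore applies with

$$\alpha=\Lambda^\xi(f,S),\qquad\Delta^1=-1_S\Lambda^\xi(f,\cdot),\qquad\Delta^2=-\int_S\kappa(v)\,\Lambda^\xi(f,dv).$$

Since $g+\mathcal T_vg+\kappa(v)\cdot\nabla g=g(\cdot+v)$, the resulting drift is (11). Corollary 8 gives $\xi=\varrho$. As $Q$ and $P_Y$ are equivalent, $\varrho(1)>0$, and normalizing gives $p=\pi$. ∎

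## 7. Applications

**Proposition 9.** *Given a weak solution $P$, hypothesis (U) holds in each of the following cases.*

*(i) The coefficients are Markov, locally bounded and well posed.*

*(ii) The coefficients are Markov, $K$ is finite, and $\psi\ge K(\mathbb R^n)$. The drift between jumps and a matrix $\Sigma$ with $a=\Sigma\Sigma^\top$ are locally bounded and locally Lipschitz in $z$.*

*(iii) The system is*

$$dX=b'\,dt+\Sigma\,dB^1+\bar\Sigma\,dY,\qquad dY=h\,dt+dB^2,$$

*with independent Brownian motions $B^1,B^2$ and $\psi\ge|h|^2$. The coefficients may depend predictably on $Y$. The functions $b',\Sigma,\bar\Sigma$ are locally Lipschitz in $x$, uniformly in $(t,\omega)$, and $h$ is only measurable.*

*Proof.* Case (i) is (M1). In the other cases, realize a weak solution up to $\sigma$ as a solution of the corresponding stochastic equation on an extended space [JS, III.2.26].

In (ii) there are finitely many jumps up to $\sigma$. Between jumps the process follows the unique strong solution of a locally Lipschitz equation. The next jump occurs at the first Poisson atom with nonzero displacement. By induction on the jumps, the process agrees up to $\sigma$ with one fixed functional of $Z_0$ and the noise. The same is true for $P$, and Galmarino's test gives (U).

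In (iii), stop also when $\int|h|^2dt$ reaches $k$. Girsanov's theorem makes $Y$, up to that time, a Brownian motion independent of $B^1$. By pathwise uniqueness, $X$ is then a fixed functional of $Z_0$ and the two Brownian motions. So are the stopping time and the Girsanov density. This determines the stopped law. Let $k\to\infty$. ∎

Case (i) includes Lévy-driven equations of infinite activity under the usual local Lipschitz and growth conditions. It also includes uniformly elliptic diffusions with bounded continuous $a$ and bounded Borel $b$ [SV].

**Corollary 10 (the model of Ceci and Colaneri).** *Keep the hypotheses under which [CC14] derives the equations: its Theorem 3.6 for the Zakai equation and its Theorem 2.6 for the KS equation. Suppose $b_0,b_1,\sigma_0,\sigma_1$ are locally bounded and locally Lipschitz in space, and $K_0,K_1$ are measurable. Then every strong solution of the Zakai equation in their sense, started from $\delta_{x_0}$, equals $\varrho$. Every such strong solution of the KS equation equals $\pi$.*

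Thus the equivalence hypothesis, the uniform jump bounds, the growth conditions and all regularity of $K_0,K_1$ are removed from their uniqueness theorem.

*Proof.* Take $\psi=1+|b|+|a|+K(\mathbb R^n)$. At points of infinite jump rate, delete the jumps and set $\psi=\infty$. Neither the system nor a solution in their class charges such points for a positive amount of time. Proposition 9(ii) gives (U).

Their solutions integrate the total jump rate, which gives (3). Their Zakai equation includes $f=1$, so Theorem 1(a) applies, with $Q$ the law of $Y$ under their measure $P_0$.

For the KS equation take $Q=P_Y$. By [CC14, §2] it is a reference measure with $\beta^\circ=\pi(b_1)$ and $\eta=\pi_-(\lambda\phi)$. Put $\gamma=(p(b_1)-\pi(b_1))/\sigma_1^2$. Their integrability conditions give $\int_0^T\sigma_1^2\gamma^2dt<\infty$, so Theorem 4 applies. ∎

**The model of Crisan and Pardoux.** In [CP] the observation is $dY=(h_1+kh_2)dt+k\,dW$. Their Assumption E (local Lipschitz continuity and linear growth) gives well-posedness. It also gives (D), with $\beta=h_1$, $c=kk^\top$ and $h=(k^+)^\top h_2$, where $k^+$ is the pseudo-inverse. Indeed, $ch=kh_2$ and $h\cdot ch\le|h_2|^2$. Their equation includes $f=1$. So uniqueness among nonnegative càdlàg solutions holds under Assumption E alone, without their boundedness and smoothness Assumption U.

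**The model of Xiong, Xu and Yang.** The system of [XXY], with its coefficients switched off at their control-energy stopping time, falls under Proposition 9(iii). Their growth condition gives $\sup_R|L_t\theta_R|\le C(1+|u_t|^2)$, where $u$ is their input process. By Theorem 1(b), every nonnegative solution of the stopped Zakai equation with a.s. bounded total mass equals $\varrho$. Neither the class-D condition nor a moment condition is needed.

## 8. Sharpness

Theorem 3 shows that uniqueness in law cannot be dropped. The following examples treat the other hypotheses.

**The mass condition and positivity.** Let $Y$ be a Brownian motion, and let $\dot X=-X^3$ with $X_0=0$. Then (U) holds and $\varrho_t=\delta_0$. The curve $x(t)=(2t)^{-1/2}$ solves the same differential equation and enters from infinity. Hence

$$\xi_t=\delta_0+1_{t>0}\,\delta_{x(t)}$$

is a strictly larger solution. Subtracting $1_{t>0}\delta_{-x(t)}$ gives a signed solution of total mass one that differs from $\varrho$.

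**Adaptedness to the observation.** This is Tanaka's example. Let $X$ be a Brownian motion from $0$ and $Y=\int\operatorname{sgn}(X)\,dX$. The system is well posed, and we take $Q=P_Y$. By Itô's formula, $\delta_{X_t}$ satisfies (4) and (5) in the filtration of $X$, and it has mass one. However, $Y$ generates the filtration of $|X|$, so $\varrho_t=\frac12(\delta_{X_t}+\delta_{-X_t})$.
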